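\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu-nota}[thm]{Assumption--Notation}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\h}{\widehat}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title{The degrees of canonical morphisms of surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

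\begin{document}

\begin{abstract}
Let $S$ be a minimal complex surface of general type whose canonical map has degree $d$ onto a surface $\Sigma$. Set $n:=K_S^2-d\deg\Sigma$, so that $n=0$ if $|K_S|$ is base point free. With no assumption on $\Sigma$, we prove:
\begin{itemize}
\item[--] if $d\ge 5$ is odd, then $p_g(S)\le 10^6(n+1)$;
\item[--] the surfaces with $|K_S|$ base point free and canonical map of degree $d$ have unbounded $p_g$ if and only if $d\in\{1,2,3,4,6,8\}$.
\end{itemize}
The essential case is $d=5$. There we attach a family of binary sextics to the canonical map and use it to construct a holomorphic $2$-form that does not come from a hyperplane section of $\Sigma$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a minimal surface of general type whose canonical map $\fie$ has degree $d$ onto a surface $\Sigma$. Beauville \cite{beauville} proved that $d\le 9$ once $p_g(S)$ is large, and he constructed sequences with $p_g\to\infty$ for $d=2,4,6,8$. Xiao \cite{xiao} then excluded $d=9$. This left the degrees $3$, $5$ and $7$; the question whether they occur with unbounded invariants is raised in \cite[\S 5]{survey}.

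The closest earlier work is that of Mendes Lopes, Pardini and Pignatelli \cite{MPP}. Assuming that the general canonical curve is smooth and $d$ is odd, they prove that $p_g\le d+2$ if $\Sigma$ is ruled by lines. They deduce that $p_g\le 111$ if $d\ge 7$, because in that range the Bogomolov--Miyaoka--Yau inequality forces a ruling by lines when $p_g$ is large. For $d=5$ the inequality only gives $\deg\Sigma\le\frac95(p_g+1)$. This allows rulings by conics or quartics, on which the parity argument behind their theorem has no effect. Other known obstructions to odd degree also restrict the image, even when $|K_S|$ is base point free. Gallego and Purnaprajna \cite[Theorem 3.2]{GP} exclude smooth images ruled by lines. Doroth\'ee and Gallego \cite[\S 1]{DG} exclude covers of Hirzebruch surfaces for which the direct image of the structure sheaf is a sum of line bundles.

Here we treat arbitrary images and arbitrary covers. We measure the base locus of $|K_S|$ by the integer $n:=K_S^2-d\deg\Sigma\ge0$, and we obtain the following:
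\begin{itemize}
\item if $d\ge5$ is odd, then $p_g\le 10^6(n+1)$; in particular canonical morphisms of degree $5$ have bounded invariants;
\item the degrees of canonical morphisms that occur with unbounded $p_g$ are exactly $1,2,3,4,6,8$.
\end{itemize}
So the boundedness problem is solved for base point free canonical systems. The presence of $3$ in the list is due to a simple product-quotient construction; the exclusion of $5$ is the main content of the paper.

The idea is as follows. A canonical map of degree $5$ determines a rank $3$ bundle $\cE$ on a resolution of $\Sigma$. It carries a quadratic form, and its twist by the hyperplane class has no sections. For finite covers of a smooth surface this much is in \cite[\S 1]{DG}. The bundle also carries a cubic form, which cuts out six points on each conic of isotropic lines. We show that the multiplication table of the cover controls the singularities of the resulting divisor on the conic bundle. They turn out to be just mild enough for the standard method of extending forms from a fibre by Koll\'ar's vanishing theorem, and this produces a section that should not exist. The passage from ternary cubics modulo a conic to binary sextics is classical. So is the use of associativity to recover some structure constants of an algebra from the others, as in Miranda's description of triple covers \cite{miranda}.

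Our theorem does not bound $p_g$ when the base locus is allowed to grow linearly with $p_g$. In particular, for $d=5$ and smooth general canonical curve, it shows that $|K_S|$ has at least $10^{-6}p_g-1$ base points, but it does not exclude unbounded sequences with that many base points. We have not tried to optimize the constant.

\subsection{Notation and conventions}
We work over $\C$ and denote numerical equivalence by $\equiv$. A \emph{ruling} of a smooth projective surface is a morphism onto a smooth curve with general fibre $\pp^1$. We often use the same letter for a divisor and for its pull-back.

A \emph{divisorial valuation} of a smooth variety $X$ is a valuation $v=\kappa\cdot\mathrm{ord}_E$, where $\kappa\in\Q_{>0}$ and $E$ is a prime divisor on a smooth birational model $X'\to X$. Its \emph{log discrepancy} is $a(v):=\kappa\,(1+\mathrm{ord}_EK_{X'/X})$. For a linear system $\dd$ we write $v(\dd)$ for the minimum of $v$ on the members of $\dd$.

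\section{Preliminaries}

\subsection{Curves on surfaces}
We use the following case of the theorem of Miyaoka and Mori.

\begin{thm}[{\cite[Theorem 5]{MM}}]\label{thm: MM}
Let $Y$ be a smooth projective surface, $H$ a nef divisor and $C$ an irreducible curve with $K_YC<0$. Then every point of $C$ lies on a rational curve $F$ with $HF\le 4HC/(-K_YC)$.
\end{thm}

\begin{lem}\label{lem: index}
Let $M,G,A$ be divisors on a smooth projective surface, with $G^2=0$ and $m:=MG>0$. Let $\nu$ be a number such that
$$|MA|\le\nu,\qquad A^2\ge-\nu,\qquad M^2>m(m+2)\nu.$$
Then $AG=0$.
\end{lem}
\begin{proof}
Set $z:=AG$. The divisor $mA-zM$ is orthogonal to $G$, so $(mA-zM)^2\le0$ by the index theorem. Hence $z^2M^2\le m^2\nu+2m|z|\nu$, which is impossible if $|z|\ge1$.
\end{proof}

\subsection{A non-vanishing criterion}
We recall a case of Koll\'ar's vanishing theorem.

\begin{thm}[{\cite[Corollary 10.15]{kollar}}]\label{thm: kollar}
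Let $g\colon P\to B$ be a morphism of a smooth projective variety onto a smooth curve. Let $N$ be a divisor with $N\equiv\Delta+g^*A$, where $A$ is a $\Q$-divisor of positive degree and $\Delta$ is a simple normal crossings $\Q$-divisor with coefficients in $[0,1)$. Then $H^1(B,g_*\OO_P(K_P+N))=0$.
\end{thm}

\begin{cor}\label{cor: nonvanishing}
Let $g\colon P\to B$ be as above, with connected fibres $P_t$. Let $N$ be a divisor, $\Delta\ge0$ a $\Q$-divisor and $\dd$ a linear system such that
$$N\equiv\Delta+\gamma\Theta+\lambda P_t\qquad(\Theta\in\dd)$$
for some rational numbers $0\le\gamma<1$ and $\lambda>1$. Assume that for general $t$:
\begin{itemize}
\item[(a)] $v(\Delta|_{P_t})+\gamma\,v(\dd|_{P_t})<a(v)$ for every divisorial valuation $v$ of $P_t$;
\item[(b)] $h^0(P_t,K_{P_t}+N|_{P_t})>0$.
\end{itemize}
Then $h^0(P,K_P+N)>0$.
\end{cor}
\begin{proof}
Let $\rho\colon P'\to P$ be a log resolution of $\Delta$ and $\dd$. For general $\Theta\in\dd$ the divisor $\Delta':=\rho^*(\Delta+\gamma\Theta)$ has simple normal crossings support. Set
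$$N':=\rho^*N-\lfloor\Delta'\rfloor,\qquad \mathcal F:=(g\rho)_*\OO_{P'}(K_{P'}+N').$$
Theorem \ref{thm: kollar} gives $H^1(\mathcal F(-t))=0$. So for general $t$ the restriction map
$$H^0(P',K_{P'}+N')\longrightarrow H^0(P'_t,K_{P'_t}+N'|_{P'_t})$$
is surjective. By (a) and because $\gamma<1$, the divisor $K_{P'_t/P_t}-\lfloor\Delta'\rfloor|_{P'_t}$ is effective, so the target is nonzero by (b). The source is contained in $H^0(K_{P'}+\rho^*N)=H^0(K_P+N)$.
\end{proof}

\subsection{Gauss valuations}\label{ssec: gauss}
Let $\K$ be the field of convergent Puiseux series in $s$, which is algebraically closed. Let $v$ be its valuation, with $v(s)=1$, and let $R$ be its valuation ring. For $u_0\in R$ and $w\in\Q_{\ge0}$, the \emph{Gauss valuation} with centre $u_0$ and weight $w$ is the extension of $v$ to $\K(u)$ given by
$$v\Bigl(\sum_j\alpha_j(u-u_0)^j\Bigr)=\min_j\,\bigl(v(\alpha_j)+jw\bigr).$$
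The next fact is well known (cf.\ \cite[Chapter 4]{FJ}).

\begin{lem}\label{lem: gauss}
Let $U$ be a disc with coordinate $s$ and let $u$ be the coordinate on $\C$. Let $v$ be a divisorial valuation of $U\times\C$ with centre in $\{s=0\}$ and $v(s)=1$. Then $v$ is the restriction of a Gauss valuation, and $a(v)=1+w$, where $w$ is the weight.
\end{lem}
\begin{proof}
Extend $v$ to $\K(u)$. The value group is $\Q$ and polynomials split into linear factors. So the residue field is generated over $\C$ by the residues of the elements $u'=(u-u_0)/\lambda$ of value $0$, with $u_0,\lambda\in\K$. Since $v$ is divisorial, one of these residues is transcendental. For that choice $v$ is given by the formula above with $w=v(\lambda)$, and $v(u)\ge0$ implies $u_0\in R$ and $w\ge0$.

On a finite cover where $u'$ is defined, $v$ corresponds to a prime divisor on which $s$ vanishes and $u'$ is not constant. At its general point $\frac{ds}{s}\wedge du'$ generates the logarithmic $2$-forms. Such generators pull back to generators under finite covers, so the identity $ds\wedge du=s\lambda\cdot\frac{ds}{s}\wedge du'$ gives $a(v)=1+w$.
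\end{proof}

\section{Statement of the results}

\begin{thm}\label{thm: main}
Let $S$ be a minimal surface of general type whose canonical map has degree $d$ onto a surface $\Sigma$, and set $n:=K_S^2-d\deg\Sigma$. If $d$ is odd and $d\ge5$, then
$$p_g(S)\le 10^6\,(n+1).$$
\end{thm}

If the general canonical curve is smooth, then $n$ is the number of base points of $|K_S|$, including the infinitely near ones.

The proof is by contradiction. In \S\ref{sec: general} we reduce to $d=5$ and find a ruling of $\Sigma$ of bounded degree. In \S\ref{sec: algebra} we prove the facts on algebras of rank five that we need, and in \S\ref{sec: proof} we construct the extra $2$-form.

\begin{cor}\label{cor: list}
There exist minimal surfaces of general type with arbitrarily large $p_g$, base point free canonical system and canonical map of degree $d$ if and only if $d\in\{1,2,3,4,6,8\}$.
\end{cor}
\begin{proof}
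For $d=5,7,9$ Theorem \ref{thm: main} gives $p_g\le10^6$. For $d\ge10$ the Bogomolov--Miyaoka--Yau inequality gives $d(p_g-2)\le K_S^2\le9(p_g+1)$, so $p_g\le29$. Smooth surfaces of large degree in $\pp^3$ have $d=1$. The remaining values are realized in \S\ref{sec: examples}.
\end{proof}

\section{General properties}\label{sec: general}

\begin{assu-nota}\label{assu}
We assume that $S$ is as in Theorem \ref{thm: main}, with $d\ge5$ odd, and that $p_g:=p_g(S)>10^6(n+1)$. We denote by $Y$ the minimal resolution of the normalization of $\Sigma$ and by $H$ the pull-back to $Y$ of the hyperplane class, and we set
$$L:=H-K_Y.$$
We fix a sequence of blow-ups $\epsi\colon\h S\to S$ such that $\fie$ induces a morphism $\pi\colon\h S\to Y$. We write $|K_{\h S}|=|M|+V$, where $M=\pi^*H$ and $V$ is the fixed part.
\end{assu-nota}

Let $E_i$ be the total transforms of the exceptional curves of $\epsi$, and set $m_i:=ME_i\ge0$. Then $V=Z+\sum E_i$, where $Z=\epsi^*K_S-M$ is effective. Since $M^2=d\deg\Sigma$, we have
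\begin{equation}\label{eq: n}
n=\epsi^*K_S\cdot Z+MZ=\bigl(K_S^2-(\epsi_*M)^2\bigr)+\sum m_i^2 .
\end{equation}
All the summands in both expressions are non-negative, because $K_S$, $M$ and $\epsi_*M$ are nef. In particular $n\ge0$.

\begin{prop}\label{prop: general}
In the situation of \ref{assu}:
\begin{enumerate}
\item $Y$ has a ruling $f\colon Y\to B$ whose fibres $F$ have even degree $r:=HF$, with $2\le r\le36$;
\item $V$ is contained in fibres of $f\pi$, and $MV\le2n$;
\item $d=5$;
\item $L\equiv10^4(n+1)F+\Gamma$ for some effective $\Q$-divisor $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $d(p_g-2)\le dH^2\le K_S^2\le9(p_g+1)$. Hence $d\le9$ and $H^2\le\frac95(p_g+1)<2(p_g-2)$. A general $C\in|H|$ is smooth and irreducible, and $h^0(H|_C)\ge p_g-1$. So $H|_C$ is non-special by Clifford's theorem, and Riemann--Roch gives
\begin{equation}\label{eq: KH}
-K_YH\ge2p_g-2-H^2\ge\tfrac15(p_g-19).
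\end{equation}
By Theorem \ref{thm: MM} a very general point of $Y$ lies on a rational curve $F$ with
$$0<r=HF\le36\,\frac{p_g+1}{p_g-19}<37.$$
Such a curve is free, so $K_YF\le-2$. The index theorem gives $F^2H^2\le36^2$, so $F^2\le0$. By adjunction $F\cong\pp^1$ and $F^2=0$, hence $F$ is a fibre of a ruling.

Set $G:=\pi^*F$, so that $G^2=0$ and $MG=dr\le324$. By \eqref{eq: n}, each of the divisors $A=Z$ and $A=E_i$ satisfies $0\le MA\le n$ and $A^2\ge-(n+1)$. Since $M^2>10^6(n+1)$, Lemma \ref{lem: index} gives $AG=0$. Therefore $VG=0$. Moreover $MV=MZ+\sum m_i\le2n$ by \eqref{eq: n}, which proves (ii). Now $dr=K_{\h S}G$ is even by adjunction, so $r$ is even and (i) is proved. This is the parity argument of \cite{MPP}, and it applies to every ruling of $Y$ with fibres of degree at most $36$.

Next we show that $K_Y+H$ is nef. Otherwise, since $Y\ne\pp^2$, the cone theorem would give either a $(-1)$-curve orthogonal to $H$ or a ruling with fibres of degree $1$. The first is excluded by the minimality of the resolution, and the second by parity. As $K_Y^2\le8$, \eqref{eq: KH} yields
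$$0\le(K_Y+H)^2\le3H^2-4p_g+12.$$
Together with $dH^2\le9(p_g+1)$ this gives $d<7$, proving (iii).

Finally,
$$L^2=(K_Y+H)^2-4K_YH\ge\tfrac45(p_g-19)>76\cdot10^4(n+1),$$
while $0<LF=r+2\le38$. So $L-10^4(n+1)F$ has positive square and positive degree on $F$. It is therefore big, and (iv) follows.
\end{proof}

\section{Algebras of rank five and binary sextics}\label{sec: algebra}

In this section $\K$, $v$ and $R$ are as in \S\ref{ssec: gauss}. We consider the algebra $A=\K^5$ with a linear form
$$\tau(\alpha)=\sum_{i=1}^5\tau_i\alpha_i,\qquad\text{where all }\tau_i\ne0\text{ and }\tau(1)=0.$$
The bilinear form $\tau(\alpha\beta)$ on $A$ is non-degenerate and $1$ is isotropic. The $3$-dimensional space
$$A_0:=\ker\Tr\cap\ker\tau$$
maps isomorphically onto $1^\perp/\langle1\rangle$, so $q(\alpha):=\tau(\alpha^2)$ is non-degenerate on $A_0$. We call a basis $x,y,z$ of $A_0$ \emph{standard} if
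$$\tau(x^2)=\tau(xy)=\tau(yz)=\tau(z^2)=0,\qquad\tau(y^2)=2,\qquad\tau(xz)=-1.$$
For such a basis we set
$$x(u):=x+uy+u^2z,\qquad c(u):=\tau\bigl(x(u)^3\bigr).$$
Then $x(u)$ parametrizes the conic $q=0$. We regard $c$ as a binary form of degree $6$, the \emph{sextic} of the basis. For an element $\alpha$ of $\K^5$ or $\K(u)^5$ we write $v(\alpha):=\min_iv(\alpha_i)$.

\begin{lem}\label{lem: disc}
If $\disc c=0$, then $\tau_i+\tau_j=0$ for some $i\ne j$.
\end{lem}
\begin{proof}
Exchanging $x$ and $z$ if necessary, we may assume that $c$ and its derivative vanish at some $u_0\in\K$. Set $\alpha:=x(u_0)$ and $\beta:=y+2u_0z$. Then
$$\tau(\alpha^2)=\tau(\alpha\beta)=\tau(\alpha^3)=\tau(\alpha^2\beta)=0.$$
So $1,\alpha,\alpha^2$ lie in $\langle1,\alpha,\beta\rangle^\perp$, which has dimension $2$. Hence the coordinates of $\alpha$ take exactly two values. The two corresponding idempotents lie in $\langle1,\alpha\rangle\subset\ker\tau$. As no $\tau_i$ is zero, one of them has exactly two nonzero coordinates.
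\end{proof}

The next statement is the key point: if the sextic is integral, then so is the basis.

\begin{prop}\label{prop: integral}
Let $x,y,z$ be a standard basis and let $\kappa\in\Q$. If all the coefficients of its sextic have value at least $\kappa$, then $v(x),v(y),v(z)\ge\kappa$.
\end{prop}
\begin{proof}
For $\lambda\in\K^*$ the basis $\lambda x,\lambda y,\lambda z$ is standard for $\lambda^{-2}\tau$ and has sextic $\lambda c$. So we may assume $\kappa=0$.

Restriction to the conic is a surjective linear map from ternary cubics to binary sextics. It is defined over $\Q$, and its kernel consists of the multiples of $q$. So there is a linear form $l$ on $A_0$ such that the cubic form
$$\tau(\alpha^3)+3l(\alpha)q(\alpha)=\tau\bigl((\alpha+l(\alpha))^3\bigr)$$
has coefficients in $R$ in the basis $x,y,z$. Let $a_1,a_2,a_3$ be an orthonormal basis of $A_0$ obtained from $x,y,z$ by a matrix in $GL_3(\C)$, and set $b_i:=a_i+l(a_i)\in A$. Then
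$$\tau(b_i)=0,\qquad\tau(b_ib_j)=\delta_{ij},\qquad c_{ijk}:=\tau(b_ib_jb_k)\in R.$$
The orthogonal complement of $\langle b_1,b_2,b_3\rangle$ is a non-degenerate plane containing the isotropic vector $1$. So it contains an element $e$ with $\tau(e)=1$ and $\tau(e^2)=0$. Setting $h_{ij}:=\tau(b_ib_je)$, we have
\begin{equation}\label{eq: table}
b_ib_j=\delta_{ij}\,e+\sum_kc_{ijk}b_k+h_{ij},
\end{equation}
and therefore
$$\tau(b_ib_j\cdot b_kb_m)\in\delta_{ij}h_{km}+\delta_{km}h_{ij}+R.$$
Let $\{i,j,k\}=\{1,2,3\}$. The identities
$$b_i^2\cdot b_j^2=b_ib_j\cdot b_ib_j,\qquad b_k^2\cdot b_ib_j=b_kb_i\cdot b_kb_j$$
give $h_{ii}+h_{jj}\in R$ and $h_{ij}\in R$. Since $2$ is a unit, also $h_{11},h_{22},h_{33}\in R$.

Let $\Lambda$ be the free $R$-module with basis $1,b_1,b_2,b_3,e$. By \eqref{eq: table} it contains all the products $b_ib_j$. For $j\ne i$, \eqref{eq: table} then shows that $b_i\cdot b_j^2\in b_ie+\Lambda$ and $b_j\cdot b_ib_j\in\Lambda$. Hence $b_ie\in\Lambda$, and so $b_i\Lambda\subset\Lambda$. The coordinates of $b_i\in\K^5$ are the eigenvalues of multiplication by $b_i$, so they lie in $R$. The same holds for $a_i=b_i-\frac15\Tr b_i$, and hence for $x,y,z$.
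\end{proof}

\begin{cor}\label{cor: estimates}
Extend $v$ to a Gauss valuation of weight $w$. Then:
\begin{enumerate}
\item $v(c(u))\le2w+v(x(u))$;
\item if $c$ has coefficients in $R$ and $\disc c\ne0$, then $v(c(u))\le w+\frac12v(\disc c)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $u_0$ be the centre, and write $u=u_0+\lambda u'$ with $v(\lambda)=w$.

(i) The basis
$$x':=\lambda^{-1}x(u_0),\qquad y':=y+2u_0z,\qquad z':=\lambda z$$
is standard, and $x(u)=\lambda(x'+u'y'+u'^2z')$. Its sextic is $\lambda^{-3}c(u_0+\lambda u')$, whose coefficients have value at least $v(c(u))-3w$. By Proposition \ref{prop: integral},
$$v(x(u))=w+\min\{v(x'),v(y'),v(z')\}\ge v(c(u))-2w.$$

(ii) Write $c=c_0\,l_1\cdots l_6$ with $l_i=\alpha_i(u-u_0)+\beta_i$ and $\min\{v(\alpha_i),v(\beta_i)\}=0$. Then $c_0\in R$ by Gauss' lemma, and $v(l_i)\le\min\{w,v(\beta_i)\}$. Number the factors so that $v(l_1)$ is maximal. For $j>1$ we get $v(l_j)\le v(\alpha_1\beta_j-\alpha_j\beta_1)$. Thus
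$$v(c(u))\le w+v(c_0)+\sum_{j>1}v(\alpha_1\beta_j-\alpha_j\beta_1).$$
The claim follows, because $\disc c=c_0^{10}\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^2$ and all the factors lie in $R$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We keep Assumption \ref{assu} and the notation of Proposition \ref{prop: general}. In particular $d=5$.

\subsection{A rank three bundle}
The sheaf $\cA:=\pi_*\OO_{\h S}$ is locally free of rank $5$, because the Stein factorization of $\pi$ is a normal surface. An equation of $V$ gives an inclusion $\cA(H)\to\pi_*\omega_{\h S}$. Composing it with the trace $\pi_*\omega_{\h S}\to\omega_Y$ we obtain a map
$$\tau\colon\cA\to\OO_Y(-L).$$
We have $\tau(1)=0$, since $LF>0$ implies $H^0(-L)=0$.

Over the complement of a finite subset of $Y$ the map $\pi$ is finite, and there duality identifies $\pi_*\omega_{\h S}$ with $\cA^\vee\otimes\omega_Y$. So the map $\cA\to\cA^\vee(-L)$ defined by the bilinear form $\tau(\alpha\beta)$ is multiplication by the equation of $V$. Its determinant therefore has divisor $\pi_*V$. We set
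$$\cE:=\ker\bigl((\Tr,\tau)\colon\cA\to\OO_Y\oplus\OO_Y(-L)\bigr).$$
This sheaf is reflexive of rank $3$, hence locally free. Let $q$ be the form $\tau(\alpha^2)$ on $\cE$.

\begin{lem}\label{lem: E}
In the above setup:
\begin{enumerate}
\item the discriminant of $q$ defines a divisor $W\in|-2\det\cE-3L|$ with $W\le\pi_*V$;
\item $H^0(\cE(H+T))=0$ for every effective divisor $T$ with $HT=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\cA=\OO_Y\oplus\ker\Tr$, and $\cE$ is saturated in $\ker\Tr$. So at the generic point of any curve, $1$ and a basis of $\cE$ are completed to a basis of $\cA$ by one element $e$. Since $1$ is orthogonal to itself and to $\cE$, the determinant of the bilinear form in this basis is $-\tau(e)^2\det q$.

(ii) Let $\h S\to X\to\Sigma$ be the Stein factorization of the canonical map. The divisor $M$ is pulled back from the normal surface $X$, and $\pi^*T$ is contracted to points of $X$. Hence
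$$H^0(\cA(H+T))=H^0(M+\pi^*T)=H^0(M)=\pi^*H^0(H).$$
The last equality holds because every section of $M$ is a canonical form, and so is the pull-back of a linear form. The trace is injective on $\pi^*H^0(H)$, and the claim follows.
\end{proof}

Write $W=W'+W''$, where $W''$ collects the components orthogonal to $H$. By Proposition \ref{prop: general}, (ii), the divisor $W$ is contained in fibres of $f$, and $HW'\le MV\le2n$. So the multiplicities of $W'$ add up to at most $2n$, and
\begin{equation}\label{eq: Phi}
W'\le\Phi\quad\text{for some sum $\Phi$ of $2n$ fibres of $f$.}
\end{equation}

\subsection{The conic bundle}
Let $\pp\to Y$ be the $\pp^2$-bundle of lines in $\cE$, and let $\xi$ be the class of $\OO_\pp(1)$, whose direct image is $\cE^\vee$. The form $q$ defines a divisor $Q\in|2\xi-L|$, which is a smooth conic bundle over $Y\setminus W$. Since $K_\pp=-3\xi+K_Y-\det\cE$, we have
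\begin{equation}\label{eq: omegaQ}
\omega_Q=\OO_Q(-\xi+K_Y-\det\cE-L).
\end{equation}
Let $Q_0$ be the component of $Q$ that dominates $Y$, and let $\nu\colon P\to Q_0$ be a resolution that is an isomorphism over $Y\setminus W$. Then
\begin{equation}\label{eq: incl}
\nu_*\omega_P\subset\omega_{Q_0}\subset\omega_Q.
\end{equation}
A general fibre of $P\to B$ is a $\pp^1$-bundle $P_F$ over a general fibre $F$ of $f$.

The cubic form $\tau(\alpha^3)$ gives a section of $3\xi-L$ on $P$. For $j=2,\dots,5$, the $j$-th coefficient of the characteristic polynomial of $\alpha\in\cE\subset\cA$ gives a section $\sigma_j$ of $j\xi$. Let $\dd\subset|60\xi|$ be the linear system on $P$ spanned by the sections $\sigma_j^{60/j}$. Finally, set
$$\delta:=\frac1{1140}.$$

\begin{prop}\label{prop: klt}
The cubic form defines a divisor $D\in|3\xi-L|$ on $P$. If $F$ is general and $v$ is a divisorial valuation of $P_F$, then
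\begin{equation}\label{eq: klt}
\Bigl(\frac12+\delta\Bigr)v(D)+\Bigl(\frac12-3\delta\Bigr)\frac{v(\dd)}{60}+\delta\,v(\Gamma)<a(v),
\end{equation}
where $D$, $\dd$ and $\Gamma$ stand for their restrictions to $P_F$.
\end{prop}
\begin{proof}
The fibre $F$ is disjoint from $\pi_*V$. So along $F$ the form $\tau(\alpha\beta)$ is non-degenerate, $\cE$ is a subbundle of $\cA$, and $q$ is non-degenerate. The curve $G:=\pi^{-1}(F)$ is smooth. Its components have equal degree over $F$ and are not rational, so $G$ is connected.

Let $s$ be a local coordinate centred at a point $o\in F$, and trivialize $L$ near $o$. Then $\cA|_F\otimes\K\cong\K^5$, and $\tau$ is as in \S\ref{sec: algebra}. Near $o$ the bundle $\cE|_F$ has a holomorphic frame $x,y,z$ that is a standard basis. It gives a fibre coordinate $u$ on $P_F$, and $x(u)$ generates $\OO(-\xi)$ on the chart $u\ne\infty$. On this chart the cubic form is the sextic $c(u)$, whose coefficients are holomorphic in $s$.

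\medskip
\noindent\underline{Step 1: $\disc c\ne0$, and it vanishes at $o$ to order at most $190$.}

On the function field of $G$ the form $\tau$ is $\alpha\mapsto\Tr(\theta\alpha)$ for some $\theta\ne0$, and the $\tau_i$ are the conjugates of $\theta$. The monodromy group of $G\to F$ is transitive of degree $5$, so for any $i\ne j$ it contains a $5$-cycle sending $i$ to $j$. If $\tau_j=-\tau_i$, applying this cycle five times gives $\tau_i=-\tau_i$, which is absurd. So $\disc c\ne0$ by Lemma \ref{lem: disc}. In particular $D$ is a divisor, and it cuts six distinct points on a general conic of $P_F$.

Write $\OO_F(L)=\Lambda^{2}$, which is possible since $LF=r+2$ is even. Then $\cE|_F\otimes\Lambda$ is an orthogonal bundle with a cubic form with values in $\Lambda$. The discriminant of the sextic is an invariant of degree $10$ of the cubic form under $O_3=\{\pm1\}\times PGL_2$. So it is a global section of $\Lambda^{10}$, which has degree $5(r+2)\le190$.

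\medskip
\noindent\underline{Step 2: valuations whose centre dominates $F$.}

Here we may assume that $v$ is the order along a curve of $P_F$, so $a(v)=1$. We have $v(\Gamma)=0$, and $v(D)\le1$ by Step 1. Moreover $v(\dd)=0$, because over a general point of $F$ the algebra $\cA$ has no nilpotents. So \eqref{eq: klt} holds.

\medskip
\noindent\underline{Step 3: valuations whose centre lies over a point $o\in F$.}

Rescale $v$ so that $v(s)=1$. Exchanging $x$ and $z$ if necessary, we may assume that $v$ has a centre on the chart $u\ne\infty$. By Lemma \ref{lem: gauss}, $v$ is the restriction of a Gauss valuation of some weight $w$, and $a(v)=1+w$.

Set $\mu:=v(x(u))$. The five coordinates of $x(u)$ in $\K(u)^5$ are the roots of its characteristic polynomial, and their sum is zero. The Newton polygon gives
$$\mu=\min_{2\le j\le5}\frac{v(\sigma_j)}{j}=\frac{v(\dd)}{60}.$$

We claim that $\mu\le\frac45$. Since $G$ is smooth, the analytic stalk of $\cA|_F$ at $o$ is a product of rings $\C\{s^{1/e}\}$ with $e\le5$. In each factor write the component of $x(u)$ as $\sum_{j=0}^{e-1}\phi_j(s,u)\,s^{j/e}$. As $x(u)$ is a nowhere vanishing section of the pull-back of $\cA$, the five functions $\phi_j$ so obtained have no common zero on the chart. So $v(\phi_j)=0$ for one of them. The corresponding term $\phi_js^{j/e}$ is a $\C$-linear combination of the $e$ conjugates of the sum, and these are coordinates of $x(u)$ in $\K(u)^5$. Hence $\mu\le j/e\le\frac45$.

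By Corollary \ref{cor: estimates} and Step 1 we have both $v(D)\le2w+\mu$ and $v(D)\le w+95$. Adding these with weights $\frac12-\delta$ and $2\delta$ gives
$$\Bigl(\frac12+\delta\Bigr)v(D)\le w+\Bigl(\frac12-\delta\Bigr)\mu+190\,\delta.$$
Also $v(\Gamma)\le\Gamma F=r+2\le38$. So the left hand side of \eqref{eq: klt} is at most
$$w+(1-4\delta)\mu+228\,\delta<w+\frac45+\frac15=a(v),$$
as required.
\end{proof}

\subsection{An extra canonical form}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that the statement fails, so that Assumption \ref{assu} holds. Consider the divisor class
$$N:=2\xi+\det\cE+L-W'+W''$$
on $\pp$, and its pull-back to $P$. By \eqref{eq: omegaQ},
\begin{equation}\label{eq: adjoint}
\omega_Q(N)=\OO_Q(\xi+K_Y-W+2W'').
\end{equation}
By Lemma \ref{lem: E}, (i), we have $N\equiv2\xi-\frac12L-\frac32W'+\frac12W''$. Using Proposition \ref{prop: general}, (iv), we rewrite this on $P$ as
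$$N\equiv\Delta+\Bigl(\frac12-3\delta\Bigr)\xi+\lambda P_F,$$
where
$$\Delta:=\Bigl(\frac12+\delta\Bigr)D+\delta\Gamma+\frac32(\Phi-W')+\frac12W'',\qquad\lambda:=10^4\delta(n+1)-3n.$$
The divisor $\Delta$ is effective by \eqref{eq: Phi}, and $\lambda>1$.

We apply Corollary \ref{cor: nonvanishing} with $\gamma=(\frac12-3\delta)/60$. Condition (a) is Proposition \ref{prop: klt}, since $\Phi$ and $W$ do not meet a general fibre $F$. For (b), note that $\cE^\vee|_F$ has rank $3$ and degree $\frac32(r+2)$. So \eqref{eq: adjoint} and Riemann--Roch give
$$h^0(K_{P_F}+N|_{P_F})=h^0\bigl(\cE^\vee|_F\otimes\OO_{\pp^1}(-2)\bigr)\ge\tfrac32r>0.$$
Hence $H^0(K_P+N)\ne0$, and $H^0(\omega_Q(N))\ne0$ by \eqref{eq: incl}.

The direct image of $\OO_Q(\xi)$ on $Y$ is $\cE^\vee$, because all the direct images of $\OO_\pp(-\xi)$ vanish. So \eqref{eq: adjoint} shows that
$$H^0\bigl(\cE^\vee(K_Y-W+2W'')\bigr)\ne0.$$
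The adjugate of the map $q\colon\cE\to\cE^\vee(-L)$ is an injection $\cE^\vee(-L-W)\to\cE$. Since $K_Y=H-L$, we obtain $H^0(\cE(H+2W''))\ne0$. This contradicts Lemma \ref{lem: E}, (ii).
\end{proof}

\section{Examples}\label{sec: examples}

We complete the proof of Corollary \ref{cor: list}. In both examples a group $G$ of exponent $2$ acts faithfully on two curves $C_1,C_2$ of genus at least $2$, and $S$ is the minimal resolution of $X:=(C_1\times C_2)/G$. The surface $X$ has at most nodes and $K_X$ is ample. So $S$ is minimal of general type, and
$$H^0(K_S)=\bigl(H^0(K_{C_1})\otimes H^0(K_{C_2})\bigr)^G.$$
The system $|K_S|$ is base point free if the invariant forms have no common zero on $C_1\times C_2$.

\begin{ex}[$d=2,4,6,8$]
This construction goes back to Beauville \cite[\S 4]{beauville}. For $k\in\{1,2,3,4\}$, let $C_1$ be a general connected double cover of a curve $C'$ of genus $k-1$, branched at $8-2k$ points. It is defined by a line bundle $\eta$ of degree $4-k$. Its anti-invariant forms are the sections of $K_{C'}+\eta$, and they form a base point free pencil of degree $2k$ on $C_1$. Let $C_2$ be hyperelliptic of genus $g$, and let $G=\Z/2$ act by the two involutions.

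Then $p_g(S)=2g$. The invariant $2$-forms have no common zero, and they define a map of degree $4k$ from $C_1\times C_2$ onto an embedded $\pp^1\times\pp^1$. So $\fie$ is a morphism of degree $2k$.
\end{ex}

\begin{ex}[$d=3$]
Let $C_1$ be the smooth curve of genus $4$ with affine equation $y^3=x(x^4-1)$. Let $G\cong(\Z/2)^2$ be generated by
$$(x,y)\mapsto(-x,-y),\qquad(x,y)\mapsto(1/x,-y/x^2).$$
A basis of $H^0(K_{C_1})$ consists of the invariant form $dx/y$ and of
$$\omega_1=\frac{x\,dx}{y^2},\qquad\omega_2=\frac{(x^2-1)\,dx}{y^2},\qquad\omega_3=\frac{(x^2+1)\,dx}{y^2}.$$
The $\omega_i$ have pairwise disjoint zeros and belong to the three non-trivial characters $\chi_i$ of $G$.

Let $m\ge3$, and let $g_1,g_2,g_3\in\C[t]$ have degree $m$ and squarefree product. Let $C_2$ be the $G$-cover of $\pp^1$ obtained by adjoining the roots $\sqrt{g_jg_k}$, where $G$ acts on $\sqrt{g_jg_k}$ by $\chi_i$ for $\{i,j,k\}=\{1,2,3\}$. The curve $C_2$ has no invariant holomorphic $1$-forms. So $H^0(K_S)$ has the basis
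$$\omega_i\wedge\frac{t^a\,dt}{\sqrt{g_jg_k}},\qquad i=1,2,3,\quad0\le a\le m-2,$$
and $p_g(S)=3m-3$.

For fixed $i$ these forms vanish simultaneously only where $\omega_i=0$ or $g_i=0$. At any point of $C_1\times C_2$ this happens for at most two values of $i$, so $|K_S|$ is base point free. The function $t$ is a ratio of canonical forms, so $\fie$ separates the general fibres of $t\colon S\to\pp^1$. Such a fibre is a copy of $C_1$, on which $\fie$ is the triple cover $x\colon C_1\to\pp^1$ followed by an embedding as a conic. Hence $\fie$ is a morphism of degree $3$.
\end{ex}

\end{document}
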